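\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title[Energy-subcritical focusing nonlinear waves]{On the distribution and growth of energy at blow-up points for energy-subcritical focusing nonlinear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For subconformal focusing wave equations, Alexakis and Shao showed that the energy in a timelike cone ending at a singularity is controlled, asymptotically and after averaging in time, by the energy near the boundary of the cone.
We prove such an estimate for every energy-subcritical power.
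Our estimate bounds the interior energy at each individual time, uses only comparable times near the boundary, and is linear, with a constant independent of the solution.
It fails at the energy-critical power.
We also show that, in the whole subcritical range, classical solutions obey the ODE blow-up rate at the first blow-up points and at almost every noncharacteristic point.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arrangement of energy near a singularity of a real solution of
\begin{equation}\label{NLW}
\Box\phi+V(t,x)|\phi|^{p-1}\phi=0,\qquad \Box:=-\partial_t^2+\Delta_x,
\end{equation}
in $\R^{n+1}$, $n\ge1$, with no symmetry imposed.
Throughout, $V$ is a $\mc C^1$-function with $A^{-1}\le V\le A$ for a fixed $A\ge1$, and $p$ is any \emph{energy-subcritical} exponent:
\begin{equation}\label{range}
1<p<p_S,\qquad p_S:=\begin{cases}\infty& n\le2,\\ 1+\frac4{n-2}& n\ge3.\end{cases}
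\end{equation}
We show that the energy on a cross-section of a timelike cone ending at the singularity is bounded by the energy in any surrounding conical shell.
We also bound the rate at which this energy grows.

We first describe the background.
For $V\equiv1$, equation \eqref{NLW} has the ODE solution $c_p(-t)^{-2/(p-1)}$.
The squared $L^2$-norm of its gradient on $\{|x|<|t|\}$ is a multiple of $|t|^{-\theta}$, where
\[
\theta:=2-n+\frac4{p-1}.\qquad\text{We also set}\qquad \nu:=n+\theta=\frac{2(p+1)}{p-1}.
\]
For $p>1$, condition \eqref{range} says that $\theta>0$.
The conformal exponent $p_c:=1+\frac4{n-1}$ corresponds to $\theta=1$.

A general blow-up solution is defined below a $1$-Lipschitz graph $\Gamma=\{t=T(x)\}$; see \cite{Al}.
A point of $\Gamma$ is \emph{noncharacteristic} if it is the vertex of a backward spacelike cone lying locally below $\Gamma$.
For $p\le p_c$, Merle and Zaag, \cite{MZ1,MZ2,MZ3}, proved that the local energy norm grows at the ODE rate at such points.
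For $p_c<p<p_S$, weaker upper bounds are due to Killip, Stovall, and Vi\c{s}an, \cite{KSV}, and to Hamza and Zaag, \cite{HZ1,HZ2}.

These bounds do not say where in the cone the energy is located.
That question was taken up by Alexakis and Shao, \cite{AS}, whose notation we largely follow.

\begin{definition}
We write $|\nabla\phi|^2:=(\partial_t\phi)^2+|\nabla_x\phi|^2$ and
\[
e:=|\nabla\phi|^2+|\phi|^{p+1},\qquad \mc E:=e+t^{-2}\phi^2 .
\]
\end{definition}

\begin{definition}
For $0<\sigma<1$, $t_*>0$, and $\eta>1$, let $\mc C^\sigma:=\{|x|<\sigma t\}$ and
\[
\mc R^\sigma_\eta(t_*):=\mc C^\sigma\cap\{\eta^{-1}t_*<t<\eta t_*\},\qquad
\mc K^\sigma_\eta(t_*):=\partial\mc C^\sigma\cap\{\eta^{-1}t_*<t<\eta t_*\}.
\]
For $t\ne0$, let $\mc A^{\sigma_0,\sigma_1}(t):=\{(t,x)\mid\sigma_0|t|<|x|<\sigma_1|t|\}$.
\end{definition}

The main result of \cite{AS}, Theorem 1.5 there, assumes $p<p_c$.
It states that if
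\[
\limsup_{t\to0^-}|t|^\theta\int_{\mc A^{\sigma_0,\sigma_1}(t)}(|\nabla\phi|^2+t^{-2}\phi^2)<\delta,
\]
then suitable time averages of the corresponding quantity on $\{|x|<\sigma_0|t|\}$ have upper limit $\lesssim\delta$.
We know of no earlier extension to $p\ge p_c$.
Our main theorem is the following.

\begin{theorem}\label{thm.main}
Assume \eqref{range}, let $0<\sigma_0<\sigma_1<1$, and suppose $V\in\mc C^1(\bar{\mc C})$, where
\[
\mc C:=\{(t,x)\mid -1<t<0,\ |x|<\sigma_1|t|\}.
\]
There exist $C,\eta>1$, depending only on $n,p,A,\sigma_0,\sigma_1$, and $t_0\in(0,\eta^{-1})$, depending also on $\sup|\nabla V|$, with the following property.
Every $\mc C^2$-solution of \eqref{NLW} on $\mc C$ satisfies, for every $t\in(-t_0,0)$,
\begin{equation}\label{eq.main}
\int_{|x|<\sigma_0|t|}\mc E(t,x)\,dx\le\frac C{|t|}\int_{\eta t}^{t/\eta}\int_{\mc A^{\sigma_0,\sigma_1}(\tau)}(|\nabla_x\phi|^2+\tau^{-2}\phi^2)\,dx\,d\tau .
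\end{equation}
In particular, after enlarging $C$,
\begin{equation}\label{eq.limsup}
\limsup_{t\to0^-}|t|^\theta\int_{|x|<\sigma_0|t|}\mc E
\le C\limsup_{t\to0^-}|t|^\theta\int_{\mc A^{\sigma_0,\sigma_1}(t)}(|\nabla_x\phi|^2+t^{-2}\phi^2).
\end{equation}
\end{theorem}

Besides enlarging the range of $p$, this removes the time average from the conclusion of \cite[Theorem 1.5]{AS} and removes $\partial_t\phi$ from its hypothesis.
Since \eqref{eq.main} is local in time, it also gives a quantitative form of \cite[Corollary 1.6]{AS}.

\begin{corollary}\label{cor.main}
In the setting of Theorem \ref{thm.main}, suppose that $t_j\to0^-$ and $|t_j|^\theta\int_{|x|<\sigma_0|t_j|}\mc E(t_j,x)\,dx\ge\delta$.
Then, for every $\sigma\in(\sigma_0,\sigma_1]$ and all large $j$, there is $\tau_j\simeq t_j$ with
\[
|\tau_j|^\theta\int_{\mc A^{\sigma_0,\sigma}(\tau_j)}(|\nabla_x\phi|^2+\tau_j^{-2}\phi^2)\gtrsim\delta .
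\]
The implicit constants depend only on $n,p,A,\sigma_0,\sigma$.
\end{corollary}

\begin{remark}
The endpoint $p=p_S$, where $\theta=0$, cannot be included.
Let $n\ge3$, $V\equiv1$, and let $W=(1+\frac{|x|^2}{n(n-2)})^{-(n-2)/2}$ be the static solution.
For $\phi=\lambda^{-(n-2)/2}W(x/\lambda)$ and fixed $t$, the right side of \eqref{eq.main} tends to zero with $\lambda$, while the left side does not.
Estimate \eqref{eq.limsup} fails too.
For $n=4$, Hillairet and Rapha\"el, \cite{HR}, construct smooth solutions such that $(\phi,\partial_t\phi)-(\lambda(t)^{-1}W(\cdot/\lambda(t)),0)$ converges in $\dot H^1\times L^2$ as $t\to0^-$, with $\lambda(t)=o(|t|)$.
For these, the right side of \eqref{eq.limsup} vanishes and the left side is positive.
\end{remark}

\subsection{The blow-up rate}

Our second result shows that the quantities in \eqref{eq.limsup} are finite whenever the solution exists in a wide enough cone.
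Set
\[
\kappa_p:=\Big(1-\frac4{(p+1)^2}\Big)^{1/2}\in(0,1).
\]

\begin{theorem}\label{thm.rate}
Assume \eqref{range}, and let $0<\kappa<\kappa_p$.
Let $\mc W$ be the image of $\{t<-\kappa|x|\}$ under a Lorentz transformation preserving the time orientation.
Suppose that, on the intersection of $\mc W$ with a neighbourhood of the origin, $\phi$ is a $\mc C^2$-solution of \eqref{NLW} and $\nabla V$ is bounded.
Then
\begin{equation}\label{eq.rate}
\limsup_{t\to0^-}|t|^\theta\int_{|x|<|t|}\mc E(t,x)\,dx\le C(n,p,A,\mc W).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.rate}
Assume \eqref{range} and $V\in\mc C^1(\R^{n+1})$, and let $\phi$ be a $\mc C^2$-solution below its blow-up graph $\Gamma$.
Then \eqref{eq.rate} holds, with the origin moved to $(T(x_0),x_0)$, if either
\begin{itemize}
\item $T$ has a local minimum at $x_0$, or
\item $T$ is differentiable at $x_0$ and $|\nabla T(x_0)|<1$.
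\end{itemize}
In particular, it holds for Lebesgue-almost every noncharacteristic $x_0$.
\end{corollary}

For $V\equiv1$, the matching lower bound is known; see \cite[Remark 1.2]{HZ2}.
The interest of \eqref{eq.rate} lies in the range $p_c<p<p_S$, where $0<\theta<1$.
There, Hamza and Zaag, \cite{HZ2}, conjectured the ODE rate.
They proved that at noncharacteristic points the integral of $|\nabla\phi|^2$ over the light cone between times $t$ and $t/2$ is $O(|\log|t||^{-q})$ for every $q$.
Estimate \eqref{eq.rate} gives the sharp bound $O(|t|^{1-\theta})$.
Kaabi, \cite{Ka}, recently obtained the ODE rate under the hypothesis that the solution stays close to multiples of explicit profiles; see also the survey \cite{Za}.
We need no such hypothesis.
However, we do not settle the conjecture at every noncharacteristic point, since Theorem \ref{thm.rate} does not cover sufficiently steep corners of $\Gamma$.

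\subsection{Integrated decay in time cones}

The same estimates apply as $t\to\infty$.

\begin{theorem}\label{thm.decay}
Assume \eqref{range}, let $0<\sigma<1$, and let $\phi$ be a $\mc C^2$-solution of \eqref{NLW} on the closure of $\mc C^\sigma\cap\{t>1\}$, with $|\nabla V|=o(t^{-1})$ as $t\to\infty$.
If $\int_{\partial\mc C^\sigma\cap\{t>1\}}e<\infty$, then
\[
\int_{\mc C^\sigma\cap\{t>1\}}t^{-1}\mc E<\infty,\qquad
\lim_{t\to\infty}\int_{|x|<\sigma't}\mc E(t,x)\,dx=0\quad\text{for all }\sigma'<\sigma .
\]
\end{theorem}

In \cite[Theorem 1.7]{AS}, the integrability of $t^{-1}|\phi|^{p+1}$ is proved for $p<p_c$, with the further restriction $p<1+\frac{4n}{n^2+n-4}$ when $n\ge3$.
The solution $W$ shows that Theorem \ref{thm.decay} fails at $p=p_S$.

\subsection{Localized estimates}

Theorems \ref{thm.main} and \ref{thm.decay} follow from two local inequalities, both linear in the energy density and valid for solutions of any size.
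The first strengthens \cite[Theorem 1.9]{AS}.

\begin{theorem}\label{thm.cone}
Assume \eqref{range}, and let $0<\sigma<1$.
There exist $\eta>2$ and $C,\delta_*>0$, depending only on $n,p,A,\sigma$ and locally uniform in $\sigma$, such that the following holds.
If $\phi$ is a $\mc C^2$-solution of \eqref{NLW} on the closure of $\mc R^\sigma_\eta(t_*)$, and $t|\nabla V|\le\delta_*$ there, then
\begin{equation}\label{eq.cone}
\int_{\mc R^\sigma_2(t_*)}\mc E\le Ct_*\int_{\mc K^\sigma_\eta(t_*)}\mc E .
\end{equation}
\end{theorem}

The second passes from time averages to individual times.
This is not immediate from energy conservation, because the conserved density has no sign.
Let $B_r(x)\subset\R^n$ be the open ball, let $\mc Z_r(x):=(-r,r)\times B_r(x)$, and omit $x$ when $x=0$.

\begin{theorem}\label{thm.mean}
Assume \eqref{range}.
If $\phi$ is a $\mc C^2$-solution of \eqref{NLW} on the closure of $\mc Z_r$, and $r|\nabla V|\le1$ there, then
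\begin{equation}\label{eq.mean}
\int_{B_{r/2}}(e+r^{-2}\phi^2)(0,x)\,dx\le\frac{C(n,p,A)}r\int_{\mc Z_r}(e+r^{-2}\phi^2).
\end{equation}
\end{theorem}

The proofs do not use the Carleman estimates on which \cite{AS} is based.
Their common ingredient is the null energy condition, familiar from relativity: the flux of null momentum through a null hyperplane is a square, whatever the sign of the nonlinearity.
Energy identities on null hyperplanes have been used for defocusing equations, for instance by Wei and Yang, \cite{WY}.

For Theorem \ref{thm.cone}, we combine this positivity with the Morawetz identity used at $p=p_S$ by Jia, \cite{Ji}, and by Duyckaerts, Jia, Kenig, and Merle, \cite{DJKM}.
That identity comes from the theory of wave maps; see, for example, \cite{Ta}.
We then absorb the energy over a long time interval, as in the multiplier method for linear observability; for linear estimates on moving domains, see \cite{Sh}.
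For Theorem \ref{thm.mean}, the null fluxes give a subcritical Morrey bound, and a stopping-time argument makes the resulting estimate linear.
Theorem \ref{thm.rate} combines the energy and virial identities, as in Levine, \cite{Le}, and in \cite{AM,MZ1,KSV}.
The additional observation is that this combination also dominates the energy flux through hypersurfaces of slope less than $\kappa_p$.

\section{The Main Estimates}

Implicit constants depend on $n,p,A$ and on the apertures of the cones involved, but never on $\phi$.
We freely use the rescaling $\phi\mapsto s^{2/(p-1)}\phi(s\,\cdot)$, $V\mapsto V(s\,\cdot)$.
Young's inequality gives
\begin{equation}\label{young}
s^{-2}\phi^2\le|\phi|^{p+1}+s^{-\nu},\qquad s>0 .
\end{equation}

\subsection{The Multiplier Identities}

Indices are raised and lowered with $g=-dt^2+dx^2$.
Put
\begin{gather*}
K:=(\partial_t\phi)^2,\qquad G:=|\nabla_x\phi|^2,\qquad P:=V|\phi|^{p+1},\\
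Q_{\alpha\beta}:=\partial_\alpha\phi\,\partial_\beta\phi-g_{\alpha\beta}\Big(\frac{G-K}2-\frac P{p+1}\Big),
\end{gather*}
so that $Q_{00}=\frac12(K+G)-\frac P{p+1}$.
By \eqref{NLW},
\begin{equation}\label{div}
\partial^\alpha Q_{\alpha\beta}=\frac{\partial_\beta V}{p+1}|\phi|^{p+1},\qquad
\partial^\alpha(\phi\,\partial_\alpha\phi)=G-K-P .
\end{equation}
Hence, for a compactly supported Lipschitz function $\chi$,
\begin{align}
\label{energy}\int(\partial_t\chi\,Q_{00}-\partial_t\phi\,\nabla_x\chi\cdot\nabla_x\phi)&=\frac1{p+1}\int\chi\,\partial_tV|\phi|^{p+1},\\
\label{virial}\int\chi(K-G+P)&=\int\phi\,\partial^\alpha\chi\,\partial_\alpha\phi .
\end{align}
Taking $\chi=\zeta^2$ in \eqref{virial} and absorbing a small multiple of $\zeta^2K$ gives
\begin{equation}\label{cacc}
\int\zeta^2e\lesssim\int(\zeta^2G+|\nabla\zeta|^2\phi^2).
\end{equation}

\emph{Null hyperplanes.}
Let $\xi$ range over the $2n$ signed coordinate vectors of $\R^n$, and put $L_\xi:=\partial_t+\xi\cdot\nabla_x$, $u_\xi:=t-\xi\cdot x$.
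The current $Q_{\alpha\beta}L_\xi^\beta$ has divergence $O(|\nabla V||\phi|^{p+1})$.
Its flux densities through $\{t=b\}$ and $\{u_\xi=b\}$, with respect to $dx$, are $Q(\partial_t,L_\xi)$ and $Q(L_\xi,L_\xi)=(L_\xi\phi)^2$, respectively.
Moreover,
\begin{equation}\label{null}
\sum_\xi Q(\partial_t,L_\xi)=2nQ_{00},\qquad \sum_\xi(L_\xi\phi)^2\ge2|\nabla\phi|^2 .
\end{equation}

\emph{The Morawetz identity.}
In $\{|x|<t\}$, let $\rho:=(t^2-|x|^2)^{1/2}$, $S:=t\partial_t+x\cdot\nabla_x$, $m:=\frac{n-2}2$, and
\[
J_\alpha:=\rho^{-1}Q_{\alpha\beta}S^\beta+m\rho^{-1}\phi\,\partial_\alpha\phi+\frac m2\rho^{-3}S_\alpha\phi^2 .
\]
Since $\partial_\alpha\rho^{-1}=\rho^{-3}S_\alpha$, the divergences of these three terms are
\begin{gather*}
\rho^{-3}(S\phi)^2+\rho^{-1}\Big[\frac n{p+1}P-m(G-K)+\frac{SV}{p+1}|\phi|^{p+1}\Big],\\
m\rho^{-1}(G-K-P)+m\rho^{-3}\phi S\phi,\qquad
m\rho^{-3}\phi S\phi+m^2\rho^{-3}\phi^2 .
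\end{gather*}
Therefore
\begin{equation}\label{mor}
\partial^\alpha J_\alpha=\frac{(S\phi+m\phi)^2}{\rho^3}+\Big(\frac n{p+1}-\frac{n-2}2\Big)\frac P\rho+\frac{SV}{(p+1)\rho}|\phi|^{p+1}.
\end{equation}
The coefficient of $P/\rho$ is positive exactly when $p<p_S$.

Finally, we record the coercivity of the averaged energy.

\begin{lemma}\label{lem.coer}
Let $0\le\kappa<\kappa_p$, and let $\omega\ge0$ be Lipschitz with compact support.
If $\phi$ is a $\mc C^2$-solution on this support, then, with $C=C(p,A,\kappa)$,
\[
\int\omega^\nu e\le C\Big[\int\omega^\nu\big(Q_{00}-\kappa\sqrt{KG}\big)+C\int|\nabla\omega|^\nu\Big].
\]
\end{lemma}

\begin{proof}
Choose $\lambda\in(\frac1{p+1},\frac12)$ with $\kappa^2<1-4\lambda^2$.
Then, for some $c>0$,
\begin{align*}
&Q_{00}-\kappa\sqrt{KG}+\lambda(K-G+P)\\
&\qquad=(\tfrac12+\lambda)K+(\tfrac12-\lambda)G-\kappa\sqrt{KG}+(\lambda-\tfrac1{p+1})P\ge ce .
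\end{align*}
Since $\frac1\nu+\frac1{p+1}+\frac12=1$, identity \eqref{virial} and Young's inequality give
\begin{align*}
\int\omega^\nu(K-G+P)&\le\nu\int|\nabla\omega|\,(\omega^\nu|\phi|^{p+1})^{\frac1{p+1}}(\omega^\nu|\nabla\phi|^2)^{\frac12}\\
&\le c\int\omega^\nu e+C\int|\nabla\omega|^\nu .
\end{align*}
As $\lambda<\frac12$, the lemma follows.
\end{proof}

\subsection{A Preliminary Estimate}

For Theorem \ref{thm.cone} we may rescale to $t_*=1$.
Define
\begin{gather*}
N(t):=\int_{|x|<\sigma t}\mc E\,dx,\qquad E(t):=\int_{|x|<\sigma t}Q_{00}\,dx,\\
\mc N(\eta):=\int_{1/\eta}^\eta N(t)\frac{dt}t,\qquad \mc B(\eta):=\int_{\mc K^\sigma_\eta(1)}\mc E .
\end{gather*}
We must show $\mc N(2)\lesssim\mc B(\eta)$.
Any current of size $O(\mc E)$ has flux $O(\mc B(\eta))$ through any part of $\mc K^\sigma_\eta(1)$.
We will also use the Poincar\'e inequality
\begin{equation}\label{poin}
\int_{|x|<\sigma t}t^{-2}\phi^2\lesssim\int_{|x|<\sigma t}G+t\int_{|x|=\sigma t}t^{-2}\phi^2 .
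\end{equation}

\begin{proposition}\label{prop.cone}
There is $\eta_1=\eta_1(n,p,A,\sigma)>2$ such that, if $\phi$ is a $\mc C^2$-solution on the closure of $\mc R^\sigma_{\eta_1}(1)$ and $t|\nabla V|\le\delta_*$ there, then
\[
\mc N(2)\lesssim D:=\mc B(\eta_1)+\delta_*\mc N(\eta_1).
\]
\end{proposition}

\begin{proof}
Let $\eta_1=8\ell/(1-\sigma)$, with $\ell\ge2$ to be chosen.
Until then, all constants are independent of $\ell$.
The energy identity gives
\begin{equation}\label{drift}
|E(t)-E(1)|\lesssim D,\qquad \eta_1^{-1}\le t\le\eta_1 .
\end{equation}
Put $D':=|E(1)|+D$.

\emph{Step 1: the energy controls each slab.}
Let $\ell^{-1}\le s\le\ell$ and $(1-\sigma)s/4\le b\le8s$.
In $\mc C^\sigma$ we have $(1-\sigma)t<u_\xi<2t$.
Thus the region $\mc C^\sigma\cap\{t>b/2,\ u_\xi<b\}$ lies in $\mc R^\sigma_{\eta_1}(1)$.
Its boundary consists of the full cross-sections $\{t=b/2\}$ and $\{u_\xi=b\}$ of the cone and a part of $\partial\mc C^\sigma$.
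Apply the divergence theorem there to $Q_{\alpha\beta}L^\beta_\xi$, and sum over $\xi$.
By \eqref{null} and \eqref{drift},
\[
\sum_\xi\int_{\mc C^\sigma\cap\{u_\xi=b\}}(L_\xi\phi)^2dx=2nE(b/2)+O(D)\lesssim D'.
\]
For each $\xi$, these hyperplanes cover $\mc R^\sigma_4(s)$ as $b$ varies.
Integrating in $b$, and then using \eqref{poin}, we get
\[
s^{-1}\int_{\mc R^\sigma_4(s)}(|\nabla\phi|^2+t^{-2}\phi^2)\lesssim D'.
\]
Next, multiply the second identity in \eqref{div} by $s^{-1}\zeta(t/s)$, where $\zeta$ is a cutoff supported in $(\frac14,4)$ and equal to $1$ on $[\frac12,2]$.
Integration over the cone gives $s^{-1}\int_{\mc R^\sigma_2(s)}P\lesssim D'$.
Hence
\begin{equation}\label{slab}
\int_{s/2}^{2s}N(t)\frac{dt}t\lesssim D',\qquad \ell^{-1}\le s\le\ell .
\end{equation}

\emph{Step 2: the energy controls the sum of all the slabs.}
By \eqref{slab}, there are $t_-\in[\frac1{2\ell},\frac1\ell]$ and $t_+\in[\ell,2\ell]$ with $N(t_\pm)\lesssim D'$.
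Let $\Omega:=\mc C^\sigma\cap\{t_-<t<t_+\}$.
Every current of size $O(\mc E)$ has flux $O(D')$ through $\partial\Omega$.
Since $\rho\simeq t$ in $\Omega$, this applies to $J$, and \eqref{mor} yields
\begin{equation}\label{mor2}
\int_\Omega(t^{-3}w^2+t^{-1}P)\lesssim D',\qquad w:=S\phi+m\phi .
\end{equation}
It also applies to the currents in
\[
\partial^\alpha(t^{-1}\phi\,\partial_\alpha\phi)-\partial_t(\tfrac12t^{-2}\phi^2)=t^{-1}(G+t^{-2}\phi^2-K-P).
\]
Together with \eqref{mor2}, this gives
\begin{equation}\label{Y}
Y:=\int_\Omega t^{-1}(G+t^{-2}\phi^2)=\int_\Omega t^{-1}K+O(D').
\end{equation}

Write $t\partial_t\phi=w-v$, with $v:=x\cdot\nabla_x\phi+m\phi$.
Then
\[
v^2=(x\cdot\nabla_x\phi)^2+\frac{4-n^2}4\phi^2+\operatorname{div}_x(mx\phi^2).
\]
With $\lambda:=\max(\sigma,\sqrt3/2)<1$, it follows that $\int_\Omega t^{-3}v^2\le\lambda^2Y+O(D)$.
Since $(w-v)^2\le\lambda^{-1}v^2+(1-\lambda)^{-1}w^2$, we obtain $\int_\Omega t^{-1}K\le\lambda Y+O(D')$.
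Now \eqref{Y} gives $Y+\int_\Omega t^{-1}K\lesssim D'$.
With \eqref{mor2}, this proves $\mc N(\ell)\lesssim D'$.

\emph{Step 3: absorbing the energy.}
By \eqref{drift}, $|E(1)|\lesssim N(t)+D$.
Integrating against $dt/t$ over $[\ell^{-1},\ell]$ and using Step 2,
\[
|E(1)|\log\ell\lesssim|E(1)|+(1+\log\ell)D .
\]
Fixing $\ell$ large gives $|E(1)|\lesssim D$.
The proposition is then \eqref{slab} with $s=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.cone}}

When $V$ is constant, Proposition \ref{prop.cone} is already the theorem.
In general, we must absorb $\delta_*\mc N(\eta_1)$.
Set $\eta:=2\eta_1$ and $D_0:=\mc N(2)+\mc B(\eta)$.
Constants may now depend on $\eta$.

Fix $k>2$ with $\frac{k+1}{k-1}<\frac{p+1}2$.
Let $q\in\mc C^2([\eta^{-1},\eta])$ be positive in the interior, with $q=(t-\eta^{-1})^k$ for $t\le\frac12$ and $q=(\eta-t)^k$ for $t\ge2$.
Integrate the identity
\[
\partial^\alpha(q\phi\,\partial_\alpha\phi)-\partial_t(\tfrac12q'\phi^2)=q(G-K-P)-2q'\phi\,\partial_t\phi-\tfrac12q''\phi^2
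\]
over $\mc R:=\mc R^\sigma_\eta(1)$.
There are no boundary terms at $t=\eta^{\pm1}$.
For $t\in[\frac12,2]$, the last two terms contribute $O(D_0)$.
For other $t$, their sum is at most $2(q')^2K/q''=\frac{2k}{k-1}qK$.
Hence
\[
\int_{\mc R}qP\le\frac{k+1}{k-1}\int_{\mc R}q|\nabla\phi|^2+CD_0 .
\]
By the choice of $k$, this implies $\int_{\mc R}qQ_{00}\ge c\int_{\mc R}qe-CD_0$ with $c>0$.
Using \eqref{poin}, we get
\[
\int qN\,dt\lesssim\int q|E|\,dt+D_0 .
\]

Choose $t_1\in[\frac12,2]$ with $N(t_1)\lesssim D_0$.
The energy identity gives $|E(t)|\lesssim D_0+\delta_*|\int_{t_1}^tN(s)\,ds|$.
Since $q(t)\lesssim q(s)$ for $s$ between $t_1$ and $t$, we find $\int qN\lesssim D_0+\delta_*\int qN$.
For small $\delta_*$, therefore, $\mc N(\eta_1)\lesssim\int qN\lesssim D_0$.
Proposition \ref{prop.cone} now gives $\mc N(2)\lesssim\mc B(\eta)+\delta_*\mc N(2)$, and decreasing $\delta_*$ proves \eqref{eq.cone}.
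All constants used are locally uniform in $\sigma\in(0,1)$.\qed

\subsection{Proof of Theorem \ref{thm.mean}}

Rescale to $r=1$, and put $M:=\int_{\mc Z_1}(e+\phi^2)$.
The term $\phi^2$ on the left of \eqref{eq.mean} is handled by the trace inequality
\begin{equation}\label{trace}
\int_{B_s(x)}\phi^2(0,\cdot)\lesssim\int_{\mc Z_s(x)}(sK+s^{-1}\phi^2).
\end{equation}
For $e$, we first prove an estimate whose constant depends on a bound for $M$.

\begin{lemma}\label{lem.bdd}
If $M\le\Lambda$, then $\int_{B_{1/8}}e(0,x)\,dx\le C(n,p,A,\Lambda)M$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Morrey bound.}
Let $\zeta$ be a cutoff supported in $\mc Z_1$ and equal to $1$ on $\mc Z_{3/4}$.
The divergence theorem for $\zeta Q_{\alpha\beta}L^\beta_\xi$ on $\{u_\xi<b\}$ gives $\int_{\{u_\xi=b\}}\zeta(L_\xi\phi)^2dx\lesssim M$ for all $b$.
On $\mc Z_s(x)$, the function $u_\xi$ ranges over an interval of length $4s$.
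By \eqref{null},
\begin{equation}\label{morrey}
\int_{\mc Z_s(x)}|\nabla\phi|^2\lesssim sM,\qquad |x|\le\tfrac14,\quad s\le\tfrac12 .
\end{equation}

By \eqref{range}, we can fix $\gamma$ with $\max(0,n-2)<\gamma<\frac4{p-1}$.
Let $\bar\phi_s$ be the mean of $\phi$ on $\mc Z_s(x)$.
Poincar\'e's inequality and \eqref{morrey} give
\[
|\bar\phi_{s/2}-\bar\phi_s|^2\lesssim s^{-n-1}\int_{\mc Z_s(x)}|\phi-\bar\phi_s|^2\lesssim s^{2-n}M\le s^{-\gamma}M .
\]
Summing over dyadic scales yields $s^{-n-1}\int_{\mc Z_s(x)}\phi^2\lesssim s^{-\gamma}M$.
Put $a:=\frac4{p-1}-\gamma\in(0,\theta)$.
By \eqref{cacc},
\begin{equation}\label{morrey2}
s^{\theta-1}\int_{\mc Z_s(x)}(e+s^{-2}\phi^2)\lesssim s^aM,\qquad |x|\le\tfrac14,\quad s\le\tfrac14 .
\end{equation}

\emph{Step 2: induction on scales at $t=0$.}
Define the scale-invariant quantity
\[
f(x,s):=s^\theta\int_{B_s(x)}(|\nabla\phi|^2+s^{-2}\phi^2)(0,\cdot).
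\]
The Sobolev inequality gives
\begin{equation}\label{sob}
s^\theta\int_{B_s(x)}|\phi|^{p+1}(0,\cdot)\lesssim f(x,s)^{\frac{p+1}2}.
\end{equation}
Take a cutoff $\chi$ supported in $\mc Z_{2s}(x)$ and equal to $1$ on $\mc Z_s(x)$, with $|\nabla\chi|\lesssim s^{-1}$.
The energy identity on $\{t<0\}$ gives $\int(\chi Q_{00})(0,\cdot)\lesssim s^{-1}\int_{\mc Z_{2s}(x)}e$.
With \eqref{trace}, \eqref{morrey2}, and \eqref{sob}, this yields
\begin{equation}\label{rec}
f(x,s)\lesssim s^aM+f(x,2s)^{\frac{p+1}2},\qquad |x|\le\tfrac14,\quad s\le\tfrac18 .
\end{equation}

Let $d(x):=\frac14-|x|$ and $F(\lambda):=\sup_{|x|<1/4}f(x,\lambda d(x))$.
For $\lambda\le\frac14$, we have $d\simeq d(x)$ on $B_{2\lambda d(x)}(x)$, so this ball is covered by boundedly many balls $B_{\lambda d(y)}(y)$ centred in it.
This and \eqref{rec} give
\[
F(2\lambda)\le C_1F(\lambda),\qquad F(\lambda)\le C_2\lambda^aM+C_2F(\lambda)^{\frac{p+1}2}.
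\]
Choose $\delta_0>0$ with $C_2(C_1\delta_0)^{(p-1)/2}\le\frac12$, and then $\lambda_0\le\frac14$ with $2C_2\lambda_0^a\Lambda\le\delta_0$.
If $\lambda\le\lambda_0$ and $F(\lambda/2)\le\delta_0$, then $F(\lambda)\le C_1\delta_0$, and hence
\[
F(\lambda)\le2C_2\lambda^aM\le\delta_0 .
\]
Since $\phi\in\mc C^1$, we have $F(\lambda)=O(\lambda^{4/(p-1)})$ as $\lambda\to0$.
Induction along $\lambda=2^{-j}\lambda_0$, starting from large $j$, therefore gives $F(\lambda_0)\le\min(\delta_0,2C_2M)$.
To finish, cover $B_{1/8}$ by $O(\lambda_0^{-n})$ balls $B_{\lambda_0d(x)}(x)$ with $|x|\le\frac18$, and use \eqref{sob}.
\end{proof}

If $M\le1$, the theorem follows by applying the rescaled lemma to finitely many cylinders $\mc Z_{1/2}(x)$ with $|x|\le\frac12$.
Assume from now on that $M\ge1$.
We will apply the lemma at a scale that depends on the point.

\subsubsection{The choice of scale}

Put $\varepsilon:=\kappa_p/4$.
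For $x\in B_1$, now let
\[
d(x):=1-|x|,\qquad \mu(x,s):=s^{\theta-1}\int_{\mc Z_s(x)}e .
\]
Let $\Lambda\ge1$ be a constant to be chosen; until then, implicit constants are independent of it.
Let $s(x)$ be the least $s\in(0,\varepsilon d(x)/4]$ with $\mu(x,s)=\Lambda$, and let $s(x):=\varepsilon d(x)/4$ if there is none.
The function $\mu$ is continuous and tends to zero uniformly as $s\to0$.
Hence $s(\cdot)$ is lower semicontinuous, and $s(x)\ge c_\phi d(x)$ for some $c_\phi\in(0,\varepsilon)$ depending on $\phi$.
Define
\[
h(x):=\inf_{y\in B_1}\big[s(y)+\varepsilon|x-y|\big].
\]
Then $h$ is $\varepsilon$-Lipschitz and $c_\phi d(x)\le h(x)\le s(x)$.
In particular, $\mu(x,h(x))\le\Lambda$.
Set
\[
U(x):=\frac{d(x)^{2\nu}}{h(x)}\int_{|t|<2h(x)}e(t,x)\,dt,\qquad
I_0:=\int_{B_1}\frac{d^{2\nu}}{h^\nu},\qquad I_1:=\int_{B_1}U .
\]
Both $I_0$ and $I_1$ are finite.
We claim that
\begin{equation}\label{two}
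I_1\lesssim M+I_0,\qquad I_0\lesssim1+\Lambda^{-1}I_1 .
\end{equation}

\subsubsection{Proof of \eqref{two}}

Let $\psi(\tau):=c(3-|\tau|)_+$, with $c$ such that $\int\psi^\nu=1$, and let $H(\tau):=\int_{-\infty}^\tau\psi^\nu$.
The functions
\[
\chi:=d^{2\nu}\big[H(t/h)-H(6t)\big],\qquad \omega:=d^2h^{-1/\nu}\psi(t/h)
\]
are Lipschitz on $\mc Z_1$ and vanish on its boundary.
They satisfy
\[
\partial_t\chi=\omega^\nu+O(1),\qquad \nabla_x\chi=-\omega^\nu\frac th\nabla h+O(1),
\]
and $|\frac th\nabla h|\le3\varepsilon<\kappa_p$ where $\omega>0$.
Thus \eqref{energy} gives
\[
\int\omega^\nu(Q_{00}-3\varepsilon\sqrt{KG})\le CM .
\]
Since $h\le d$, we have $|\nabla\omega|\lesssim d^2h^{-1-1/\nu}$, with support in $\{|t|\le3h\}$.
Hence $\int|\nabla\omega|^\nu\lesssim I_0$.
As $I_1\lesssim\int\omega^\nu e$, Lemma \ref{lem.coer} proves the first inequality in \eqref{two}.

For the second, fix $x\in B_1$.
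Since $h(x)\le\varepsilon d(x)/4$, the infimum defining $h(x)$ is attained at some $y$ with $|x-y|\le d(x)/4$.
The Lipschitz bound then forces $h(y)=s(y)$.
If $s(y)=\varepsilon d(y)/4$, then $h(x)\gtrsim d(x)$, so $d(x)^{2\nu}h(x)^{-\nu}\lesssim1$.
Otherwise $\mu(y,s(y))=\Lambda$.
For $z\in B_{s(y)}(y)$, we have
\[
\tfrac12s(y)\le h(z)\le2s(y),\qquad d(z)\simeq d(x),\qquad h(z)+|x-z|\lesssim h(x).
\]
In this case, therefore,
\[
\frac{d(x)^{2\nu}}{h(x)^\nu}=\frac{d(x)^{2\nu}s(y)^{\theta-1}}{\Lambda h(x)^\nu}\int_{\mc Z_{s(y)}(y)}e
\lesssim\frac1\Lambda\int_{B_1}\frac{h(z)^\theta}{(h(z)+|x-z|)^\nu}U(z)\,dz .
\]
Because $\nu=n+\theta$ and $\theta>0$, the integral of the last kernel over $x\in\R^n$ is a finite constant.
Integrating in $x$ completes the proof of \eqref{two}.

\subsubsection{Conclusion}

Fix $\Lambda=\Lambda(n,p,A)$ so large that \eqref{two} gives $I_0\lesssim M$.
For $x\in B_1$ and $s=h(x)$, inequality \eqref{young} gives
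\[
s^{\theta-1}\int_{\mc Z_s(x)}(e+s^{-2}\phi^2)\le2\Lambda+|\mc Z_1| .
\]
The rescaled Lemma \ref{lem.bdd} then yields $\int_{B_{h(x)/8}(x)}e(0,z)\,dz\lesssim h(x)^{-\theta}$.
Multiply this by $d(x)^{2\nu}h(x)^{-n}$ and integrate in $x$.
If $|x-z|<h(z)/16$, then $h(x)\simeq h(z)$, $d(x)\simeq d(z)$, and $z\in B_{h(x)/8}(x)$.
By Fubini's theorem,
\[
\int_{B_1}d(z)^{2\nu}e(0,z)\,dz\lesssim I_0\lesssim M,
\]
which proves \eqref{eq.mean}.\qed

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.main}}

Reverse time, so that $\mc C$ becomes $\mc C^{\sigma_1}\cap\{t<1\}$.
Fix $\sigma_0<\sigma'<\sigma''<\sigma_1$.
Take $\eta$ and $\delta_*\le1$ from Theorem \ref{thm.cone}, valid for all $\sigma\in[\sigma',\sigma'']$.
Choose $t_0$ with $2\eta t_0<1$ and $\eta t_0\sup|\nabla V|\le\delta_*$, and let $0<t_*<t_0$.

For a small fixed $c>0$, the cylinders of radius $ct_*$ centred on $\{t_*\}\times B_{\sigma_0t_*}$ lie in $\mc R^{\sigma'}_2(t_*)$.
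Applying Theorem \ref{thm.mean} to boundedly many of them gives
\[
t_*\int_{|x|<\sigma_0t_*}\mc E(t_*,x)\,dx\lesssim\int_{\mc R^{\sigma'}_2(t_*)}\mc E .
\]
Next, average \eqref{eq.cone} over $\sigma\in[\sigma',\sigma'']$.
Since $d|x|=t\,d\sigma$ at fixed $t$,
\[
\int_{\mc R^{\sigma'}_2(t_*)}\mc E\lesssim t_*\int_{\sigma'}^{\sigma''}\int_{\mc K^\sigma_\eta(t_*)}\mc E\,d\sigma
\lesssim\int_{\mc R^{\sigma''}_\eta(t_*)\setminus\mc R^{\sigma'}_\eta(t_*)}\mc E .
\]
Finally, apply \eqref{cacc} with a cutoff $\zeta$ that equals $1$ on the last region, is supported in $\mc R^{\sigma_1}_{2\eta}(t_*)\setminus\mc R^{\sigma_0}_{2\eta}(t_*)$, and satisfies $|\nabla\zeta|\lesssim t_*^{-1}$.
This proves \eqref{eq.main}, with $2\eta$ in place of $\eta$.

Multiplying \eqref{eq.main} by $|t|^\theta$ gives \eqref{eq.limsup}, since $\tau\simeq t$ in the integral.
Corollary \ref{cor.main} follows in the same way from \eqref{eq.main}, with $\sigma$ in place of $\sigma_1$.\qed

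\subsection{Proof of Theorem \ref{thm.rate} and Corollary \ref{cor.rate}}

We will show that, for every compact $\mc S\subset\mc W$,
\begin{equation}\label{avg}
\limsup_{s\to0^+}s^{\theta-1}\int_{s\mc S}e\le C(n,p,A,\mc W,\mc S).
\end{equation}
The open cone $\mc W$ contains $\{-1\}\times\bar B_1$, so we may take for $\mc S$ a compact neighbourhood of this set.
Theorem \ref{thm.mean}, applied to boundedly many cylinders of radius $\simeq s$ in $s\mc S$, then gives \eqref{eq.rate}.
The term $\phi^2$ on the right of \eqref{eq.mean} is controlled by \eqref{young}.

\subsubsection{Proof of \eqref{avg}}

Lorentz transformations and time reversal preserve the form of \eqref{NLW}, commute with dilations, and change $e$ by a bounded factor.
We may thus assume $\mc W=\{t>\kappa|x|\}$.
Choose $\kappa<\kappa_1<\kappa_2<\kappa_p$ and $c>0$ such that $\kappa_2(|x|+c)\le t$ on $\mc S$.

Let $\Psi\in\mc C^2([0,\infty))$ be nonincreasing, equal to $1$ on $[0,\kappa_2^{-1}]$, and equal to $(\kappa_1^{-1}-y)_+^{\nu+1}$ for $y$ near and beyond $\kappa_1^{-1}$.
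For small $s>0$, set
\[
y:=\frac{|x|+cs}t,\qquad \chi_0:=t^{\theta/2}\Psi(y),\qquad
\omega_0^\nu:=\partial_t\chi_0=t^{\frac\theta2-1}\Big[\frac\theta2\Psi(y)-y\Psi'(y)\Big].
\]
These functions are supported in $\{t\ge\kappa_1(|x|+cs)\}$.
Both terms in the bracket are nonnegative, and its $\nu$-th root is a Lipschitz function of $y$.
Also, $y\ge\kappa_2^{-1}$ wherever $\Psi'\ne0$.
Consequently,
\begin{equation}\label{weights}
|\nabla_x\chi_0|\le\kappa_2\omega_0^\nu,\qquad \chi_0\le\frac{2t}\theta\omega_0^\nu,\qquad
|\nabla\omega_0|^\nu+t^{-\nu}\omega_0^\nu\lesssim t^{\frac\theta2-1-\nu}.
\end{equation}

Let $t_1>0$ be small.
Let $\zeta(t)\in[0,1]$ be smooth, equal to $1$ for $t\le t_1/2$ and to $0$ for $t\ge t_1$, with $|\zeta'|\lesssim t_1^{-1}$.
Put $\chi:=\zeta^\nu\chi_0$ and $\omega:=\zeta\omega_0$.
Both have compact support in the domain of $\phi$.
By \eqref{energy} and \eqref{weights},
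\[
\int\omega^\nu(Q_{00}-\kappa_2\sqrt{KG})\le C_\phi+Ct_1\sup|\nabla V|\int\omega^\nu e .
\]
Here $C_\phi$ bounds the term containing $\zeta'$.
That term is supported in the fixed compact set $\{t_1/2\le t\le t_1,\ \kappa_1|x|\le t\}$, so $C_\phi$ is independent of $s$.

Apply Lemma \ref{lem.coer}, fixing $t_1$ small enough to absorb the last term.
Since $\nu=n+\theta$ and $\theta>0$, we obtain
\[
\int\omega^\nu e\lesssim C_\phi+\int_{\kappa_1cs}^\infty t^{\frac\theta2-1-\nu+n}\,dt\lesssim C_\phi+s^{-\theta/2}.
\]
On $s\mc S$ we have $y\le\kappa_2^{-1}$ and $t\simeq s$, so $\omega^\nu\simeq s^{\theta/2-1}$ for small $s$.
Therefore
\[
s^{\theta-1}\int_{s\mc S}e\lesssim C_\phi s^{\theta/2}+1,
\]
and \eqref{avg} follows.\qed

\subsubsection{Proof of Corollary \ref{cor.rate}}

Move the point to the origin.
At a local minimum of $T$, any cone $\{t<-\kappa|x|\}$ lies locally below $\Gamma$.

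Suppose instead that $T$ is differentiable at $0$, with $v:=\nabla T(0)$ and $|v|<1$.
Fix $\kappa\in(0,\kappa_p)$.
Let $\mc W$ be the image of $\{t<-\kappa|x|\}$ under the boost taking $\{t<0\}$ to $\{t<v\cdot x\}$.
On $\mc W$ we have $t\le v\cdot x-c(|t|+|x|)$ for some $c>0$, so $\mc W$ lies below $\Gamma$ near the origin.
In both cases Theorem \ref{thm.rate} applies.

Finally, $T$ is differentiable almost everywhere by Rademacher's theorem, and $|\nabla T|<1$ at every noncharacteristic point of differentiability.\qed

\subsection{Proof of Theorem \ref{thm.decay}}

Since $\nu>n$, the function $t^{-\nu}$ is integrable on $\partial\mc C^\sigma\cap\{t>1\}$.
By \eqref{young}, so is $\mc E$.
The assumption on $V$ allows us to apply Theorem \ref{thm.cone} for all large $t_*$, giving
\[
\int_{\mc R^\sigma_2(t_*)}t^{-1}\mc E\lesssim\int_{\mc K^\sigma_\eta(t_*)}\mc E .
\]
The sets $\mc K^\sigma_\eta(2^j)$ have bounded overlap, so summing over $t_*=2^j$ proves the first assertion.
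For $\sigma'<\sigma$, Theorem \ref{thm.mean} and a finite covering bound $\int_{|x|<\sigma't_*}\mc E(t_*,x)\,dx$ by a multiple of the left side above.
This tends to zero as $t_*\to\infty$, which proves the second assertion.\qed

\end{document}
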